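\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\av[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}
\title[Weighted weak-type constants]{On the exact growth of the weighted\\ weak-type constant for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest $L^2(w)\to L^{2,\infty}(w)$ norm of the dyadic square function over weights with $[w]_{A_2}\leq A$ is asymptotic to $(A\ln A/\beta)^{1/2}$, for an explicitly defined number $\beta\approx 1.27$. We also prove that the factor $(A\ln A)^{1/2}$ is necessary for the classical square functions on $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}
This paper identifies the asymptotically best constant in the weighted weak-type $(2,2)$ inequality for the dyadic square function, and the correct order of growth for its continuous counterparts. We begin with some background.

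\smallskip

A weight is a positive, locally integrable function $w$. We write $w(E)=\int_Ew$, $\av{f}_Q=|Q|^{-1}\int_Qf$ and $\|f\|_{L^{2,\infty}(w)}=\sup_{t>0}t\,w(|f|\geq t)^{1/2}$. The $A_2$ characteristic of a weight on $\R^d$ is
$$[w]_{A_2}=\sup_Q\av{w}_Q\av{w^{-1}}_Q,$$
where $Q$ runs over cubes with sides parallel to the axes. The norm of the Hardy--Littlewood maximal operator from $L^2(w)$ to $L^{2,\infty}(w)$ is comparable to $[w]_{A_2}^{1/2}$ (see \cite{M}), while for Calder\'on--Zygmund operators the optimal bound is linear in $[w]_{A_2}$ (see \cite{H0}). Square functions lie between these two cases.

\smallskip

Let $\mathcal D$ be the family of dyadic subintervals of $[0,1)$, and let $\mathcal D_n$ consist of those of length $2^{-n}$. For $I\in\mathcal D$ with halves $I_\pm$, put $\Delta_If=(\av{f}_{I_+}-\av{f}_{I_-})/2$. The dyadic square function is
$$Sf=\Big(\av{f}_{[0,1)}^2+\sum_{I\in\mathcal D}(\Delta_If)^2\chi_I\Big)^{1/2}.$$
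Let $[w]_{A_2^d}$ be the characteristic computed over $\mathcal D$ only, and set
$$\mathcal N(A)=\sup\big\{\|S\|_{L^2(w)\to L^{2,\infty}(w)}\,:\,[w]_{A_2^d}\leq A\big\}.$$
Lacey and Scurry \cite{LS} obtained the bound $A^{1/2}\ln(1+A)$ for square functions, and Domingo-Salazar, Lacey and Rey \cite{DS} lowered the power of the logarithm to $1/2$. No logarithm appears in the restricted weak-type estimate of Ivanisvili, Mozolyako and Volberg \cite{IMV}. Nevertheless, Os\k{e}kowski \cite{O} has recently proved that it cannot be removed in general. Thus the following is known.

\begin{theorem}[\cite{DS,O}]\label{known}
We have
$$\frac{e^{-2}}{48}\leq\limsup_{A\to\infty}\frac{\mathcal N(A)}{(A\ln A)^{1/2}}<\infty.$$
\end{theorem}

We will show that this quotient converges, and find its limit. To describe it, let
\begin{equation}\label{alpha}
\alpha(\tau)=\tau e^{-\tau^2/2}\int_0^\tau e^{s^2/2}\,\mathrm ds.
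\end{equation}
This function increases up to its first positive critical point $\tau_*$. Put $a_*=\alpha(\tau_*)$ and define $q$ on $(0,a_*]$ by $q(\alpha(\tau))=\tau^{-2}$, $0<\tau\leq\tau_*$. Next, let
\begin{gather*}
H(y)=(1+y)\ln(1+y)+(1-y)\ln(1-y),\\
D(b,y)=H(y)-by^2+\frac{1-y}{2}\int_{b-2by^2/(1+y)}^{b}q(a)\,\mathrm da,
\end{gather*}
and
\begin{equation}\label{beta}
\beta=\max\big\{b\in(0,a_*]\,:\,D(b,y)\geq0\mbox{ for all }y\in(0,1)\big\}.
\end{equation}
Our first result reads as follows.

\begin{theorem}\label{main}
We have
$$\lim_{A\to\infty}\frac{\mathcal N(A)}{(A\ln A)^{1/2}}=\beta^{-1/2}.$$
\end{theorem}

We will see that $1\leq\beta<a_*\leq2$. A numerical evaluation, which is not used in the proofs, gives $\beta\approx1.27$. So the constant $e^{-2}/48\approx0.003$ of \cite{O} can be replaced by any number below $\beta^{-1/2}\approx0.89$, and by no number above it.

\smallskip

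The upper bounds of \cite{LS,DS} were formulated for Wilson's intrinsic square function on $\R^d$. The example in \cite{O} does not settle their sharpness in that setting, since both the operator and the $A_2$ condition there are dyadic. Our second result does. Given a kernel $\psi$, let $\psi_t=t^{-d}\psi(\cdot/t)$ and
$$g_\psi f(x)^2=\int_0^\infty|\psi_t*f(x)|^2\frac{\mathrm dt}{t},\qquad S_\psi f(x)^2=\iint_{|x'-x|<t}|\psi_t*f(x')|^2\frac{\mathrm dx'\,\mathrm dt}{t^{d+1}}.$$

\begin{theorem}\label{euclid}
Let $\psi:\R^d\to\R$ be continuous and not identically zero, and suppose that $|\psi(x)|\leq C(1+|x|)^{-d-\nu}$ for some $\nu>0$. Then for every sufficiently large $A$ there are a weight $w$ on $\R^d$ with $[w]_{A_2}\leq A$ and a bounded, compactly supported function $f$ such that
$$\big\|\min\{g_\psi f,S_\psi f\}\big\|_{L^{2,\infty}(w)}>c\,(A\ln A)^{1/2}\|f\|_{L^2(w)}.$$
The constant $c>0$ depends only on $d$ and $\psi$.
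\end{theorem}

Taking for $\psi$ a derivative of the Poisson kernel, we get the lower bound for the Littlewood--Paley $g$-function and the Lusin area integral. Both are dominated pointwise by the intrinsic square function \cite{W}, whose weak-type norm is $O((A\ln A)^{1/2})$ by \cite{DS}. Hence this is the exact order for all three operators, in every dimension.

\smallskip

Several ideas are borrowed from earlier work. From \cite{O} we take the plan of iterating a martingale block about $A$ times, so that the logarithm arises from a sum of heavy-tailed variables. Our block does not depend on $A$, and the heavy tails come instead from a random affine recursion of the type studied by Kesten \cite{K} and Goldie \cite{G}. Lemma \ref{para} is a form of the weighted Haar decomposition (cf. \cite{HTV,IMV}), and the splitting of intervals according to the size of $\av{f}_I$ comes from \cite{LS,DS}. A differential inequality similar to ours is reduced to an ordinary differential equation in \cite{IMV}, and the Dawson-type integral in \eqref{alpha} is known from the work of those authors on weak-type testing estimates. Finally, Slavin and Vasyunin \cite{SV} discovered, in the context of BMO, that a dyadic Bellman function can be the restriction of a continuous one defined on a larger domain. This is the reason for the gap between $\beta$ and $a_*$.

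Section 2 studies a special function which governs both halves of Theorem \ref{main}. The upper bound is proved in Section 3, and the examples are constructed in Section 4.

\section{A special function}

We start with a few properties of $q$. The function
$$p(\tau)=\frac{\alpha(\tau)}{\tau^2}=\int_0^1e^{-\tau^2(1-s^2)/2}\,\mathrm ds$$
is decreasing and satisfies $1-\tau^2/3\leq p\leq1$. Furthermore,
\begin{equation}\label{odealpha}
\alpha'=\tau+(\tau^{-1}-\tau)\alpha=\tau\big(1-(\tau^2-1)p\big).
\end{equation}
The first six terms of the series $p(\sqrt6)=e^{-3}\sum_{n\geq0}3^n/(n!(2n+1))$ show that $p(\sqrt6)>4.1e^{-3}>1/5$. Hence $\alpha'(\sqrt6)<0$, so $\tau_*$ exists and $1<\tau_*<\sqrt6$. Since $aq(a)=p(\tau)$ for $a=\alpha(\tau)$, we get
\begin{equation}\label{qbounds}
\tfrac15<aq(a)\leq1,\qquad 0\leq a^{-1}-q(a)\leq2.
\end{equation}
By \eqref{odealpha}, we have $a_*=1+p(\tau_*)\leq 2$ and, on $(0,a_*)$,
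\begin{equation}\label{ode}
1+aq-a>0,\qquad q'=-\frac{2q^2}{1+aq-a}.
\end{equation}

\begin{lemma}\label{strict}
The maximum in \eqref{beta} exists and $1\leq\beta<a_*$.
\end{lemma}
\begin{proof}
The function $D$ is continuous, and $D(1,y)\geq0$ because $H(y)\geq y^2$. It remains to exclude $b=a_*$. Put $p_*=p(\tau_*)$. Differentiating \eqref{odealpha} gives $\alpha''(\tau_*)=-2p_*$, so $1-\alpha(\tau)/a_*\sim(1-\tau/\tau_*)^2$ as $\tau\uparrow\tau_*$. Therefore $a_*q(a_*(1-s))=p_*(1+2\sqrt s+o(\sqrt s))$ as $s\downarrow0$. Integrating over $0<s<2y^2/(1+y)$ and using $H(y)=y^2+O(y^4)$, we obtain
$$D(a_*,y)=p_*\big(\tfrac43\sqrt2-2\big)y^3+o(y^3),$$
which is negative for small $y>0$.
\end{proof}

For $b<a_*$, let $\mathcal R_b=\{(u,v):u,v>0,\ uv\leq b\}$. A \emph{step} in $\mathcal R_b$ is a triple of points of this set of the form
$$P=(u,v),\qquad P_\pm=\big(u(1\pm x),v(1\pm y)\big).$$
We write $a=uv$ and $a_\pm=a(1\pm x)(1\pm y)$. For a pair of numbers $z_\pm$, we put $\E_yz_\pm=\frac{1+y}2z_++\frac{1-y}2z_-$. Given $k\geq1$, define
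\begin{equation}\label{B}
B(u,v)=v\big(2k\ln v+\phi(uv)\big),\qquad\phi(a)=\int_a^bq.
\end{equation}
The \emph{defect} of a step is $\mathfrak d=\frac12(B(P_+)+B(P_-))-B(P)-u(vy)^2$. Explicitly,
\begin{equation}\label{defect}
\mathfrak d/v=kH(y)+\E_y\phi(a_\pm)-\phi(a)-ay^2.
\end{equation}
We have $\E_ya_\pm-a=a(y^2+2xy)$. So, by \eqref{ode}, the Taylor expansion of \eqref{defect} in $(x,y)$ begins with the quadratic form
\begin{equation}\label{form}
\begin{split}
&(k-a)y^2-aq(y^2+2xy)+\frac{a^2q^2(x+y)^2}{1+aq-a}\\
&\qquad\qquad=(k-1)y^2+\frac{\big((1-a)y-aqx\big)^2}{1+aq-a}\geq0,
\end{split}
\end{equation}
where $q=q(a)$. A step with $a=b$, $0<y<1$ and $x=-y/(1+y)$ will be called a \emph{boundary step}. For such a step $a_+=b$ and $a_-=b-2by^2/(1+y)$, so that $\mathfrak d=vD(b,y)$ if $k=1$. The next lemma shows that boundary steps are the only obstacle to the inequality $\mathfrak d\geq0$.

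\begin{lemma}\label{bellman}
For each $k>1$ there is a bounded function $\phi:(0,\beta]\to[0,\infty)$ such that every step in $\mathcal R_\beta$ satisfies
\begin{equation}\label{mainineq}
kH(y)+\E_y\phi(a_\pm)-\phi(a)\geq ay^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $H\geq0$ and $5\beta q(\beta)>1$, we may assume that $k<5\beta q(\beta)$.

\smallskip

\emph{Step 1.} The function $\phi$ in \eqref{B} is unbounded, so we modify it. Let $\alpha_\varepsilon$ be given by \eqref{alpha} with the integral taken from $\varepsilon$ to $\tau$. It satisfies the first equality in \eqref{odealpha}, and $0\leq\alpha_\varepsilon\leq\alpha$ for $\tau\geq\varepsilon$. Thus $\alpha_\varepsilon'>0$ on $[\varepsilon,1]$ and $\alpha'_\varepsilon\geq\alpha'>0$ on $[1,\tau_*)$. For small $\varepsilon$ we have $\alpha_\varepsilon(\tau_*)>\beta$, by Lemma \ref{strict}. The formula $q_\varepsilon(\alpha_\varepsilon(\tau))=\tau^{-2}$ then defines a smooth solution of \eqref{ode} on $[0,\beta]$, and $q_\varepsilon\uparrow q$ as $\varepsilon\downarrow0$. The functions
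$$J_\varepsilon(y)=\frac{1-y}{2y^2}\int_{\beta-2\beta y^2/(1+y)}^\beta q_\varepsilon$$
extend continuously to $[0,1]$, with values $\beta q_\varepsilon(\beta)$ and $0$ at the endpoints. By \eqref{qbounds}, the same holds for the function $J$ built from $q$. Dini's theorem shows that $J_\varepsilon\to J$ uniformly. Fix $\varepsilon$ such that $J_\varepsilon\geq J-(k-1)$ and $p_0:=\beta q_\varepsilon(\beta)\geq k/5$.

Define $\phi$ and $B$ by \eqref{B}, with $b=\beta$ and $q_\varepsilon$ in place of $q$. Then $\phi$ is bounded and convex, and \eqref{defect} and \eqref{form} remain valid with $q_\varepsilon$. We must show that $\mathfrak d\geq0$ for all steps. For boundary steps this is true, because $H(y)\geq y^2$ gives $\mathfrak d/v\geq D(\beta,y)$.

\smallskip

\emph{Step 2.} Consider any step, with $y\geq0$ by symmetry. Let $(u(t),v(t))$ be an affine parametrization of a line containing it. Put $\Phi(t)=B(u(t),v(t))-R(t)$, where $R$ is a polynomial with $R''=2u\,(v')^2$. As $R$ has degree at most three, $\mathfrak d$ is the average of $\Phi$ at $P_\pm$ minus its value at $P$. By \eqref{form}, $\Phi$ is convex on any segment contained in $\mathcal R_\beta$. So we may assume that the segment $P_-P_+$ leaves $\mathcal R_\beta$, which forces $x<0<y$. If $x\leq-y$, the convexity of $\phi$ and \eqref{ode} give
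$$\mathfrak d/v\geq y^2-aq_\varepsilon(a)(y^2+2xy)-ay^2\geq(1+aq_\varepsilon(a)-a)y^2\geq0.$$

\smallskip

\emph{Step 3.} Suppose that $-y<x<0$. Along the line, the product $uv$ is concave and increases at $P$ in the direction of $P_+$. Hence the line leaves $\mathcal R_\beta$ and returns to it between $P$ and $P_+$. The scaling $(u,v)\mapsto(u/c,cv)$ preserves \eqref{defect}, so we may assume that the two crossings occur at $v=1$ and $v=1+s$, where $s>0$. Using $v$ as the parameter, we have $u(v)=\beta(2+s-v)/(1+s)$. The points $P_-,P,P_+$ correspond to
$$0<v_-<v_0\leq1<1+s\leq v_+,$$
and $s\leq v_+-v_0=v_0-v_-<1$. Choose the affine part of $R$ so that $\Phi(1)=\Phi(1+s)=0$. The parameters $1$ and $1\pm s$ form a boundary step, and therefore $\Phi(1-s)\geq0$.

We claim that $\Phi'(1+s)\geq0$. The term $v\phi(u(v)v)$ vanishes at both crossings and has right derivative $p_0s$ at $1+s$. Hence $\Phi_0=2kv\ln v-R$ also vanishes at both crossings. By Jensen's inequality for the density $2(v-1)/s^2$, whose mean is $1+2s/3$,
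$$\Phi_0'(1+s)=\frac1s\int_1^{1+s}(v-1)\Big(\frac{2k}v-2u(v)\Big)\mathrm dv\geq s\Big(\frac{3k}{3+2s}-\beta\,\frac{3+s}{3+3s}\Big).$$
By \eqref{ode} we have $\beta\leq k+p_0$. Consequently,
$$\Phi'(1+s)\geq\frac{2s^2}{3+3s}\Big(p_0-\frac{ks}{3+2s}\Big)\geq0,$$
since $s<1$ and $p_0\geq k/5$. By convexity, $\Phi(v_+)\geq0$.

Finally, $\Phi$ is convex on $(0,1]$, so $\Phi(1-t)/t$ is nondecreasing in $t$. It is nonnegative at $t=s$, and $1-v_-\geq2(1-v_0)+s$. Thus $c=\Phi(v_-)/(1-v_-)\geq0$ and $2\Phi(v_0)\leq2c(1-v_0)\leq\Phi(v_-)$. Together with $\Phi(v_+)\geq0$, this gives $\mathfrak d\geq0$.
\end{proof}

\section{The upper bound}

In this section $[w]_{A_2^d}\leq A$, $\sigma=w^{-1}$ and $\|\cdot\|$ is the norm of $L^2(w)$. Put $y_I=\Delta_I\sigma/\av{\sigma}_I$ and
$$\Pi f=\Big(\sum_{I\in\mathcal D}\av{f}_I^2y_I^2\chi_I\Big)^{1/2}.$$
Let $\mathcal N_\Pi(A)$ be defined like $\mathcal N(A)$, with $\Pi$ in place of $S$. By the following lemma, it suffices to prove Theorem \ref{main} for $\mathcal N_\Pi$.

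\begin{lemma}\label{para}
(i) For $0<\eta<1$ we have $\mathcal N(A)^2\leq(1-\eta)^{-2}\mathcal N_\Pi(A)^2+\eta^{-2}A$, and the same holds with $\mathcal N$ and $\mathcal N_\Pi$ interchanged.

(ii) For each $I\in\mathcal D$ we have $\sum_{J\subseteq I}y_J^2w(J)\leq Aw(I)$.
\end{lemma}
\begin{proof}
Let $X_I=\av{f}_I^2/\av{\sigma}_I$ and $c_I=\Delta_If-\av{f}_Iy_I$. The Schwarz inequality and a direct computation give
\begin{equation}\label{X}
X_I\leq\av{f^2w}_I,\qquad\frac{X_{I_+}+X_{I_-}}2-X_I=\frac{c_I^2}{\av{\sigma}_I(1-y_I^2)}\geq\frac{c_I^2\av{w}_I}A.
\end{equation}
Multiplying by $|I|$ and telescoping, we see that $E=(\av{f}_{[0,1)}^2+\sum c_I^2\chi_I)^{1/2}$ satisfies $\|E\|^2\leq A\|f\|^2$. Since $Sf\leq\Pi f+E$ and $\Pi f\leq Sf+E$, part (i) follows from Chebyshev's inequality. For (ii), take $f=1$ and telescope over the subintervals of $I$.
\end{proof}

Next, we make room in \eqref{mainineq} for a quadratic error term.

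\begin{lemma}\label{room}
For each $\kappa>1$ there are $\varepsilon,K>0$ and $\omega:(0,\beta]\to[0,K]$ such that for every step in $\mathcal R_\beta$, the numbers $\zeta_\pm=2\ln(1\pm y)+\omega(a_\pm)-\omega(a)$ satisfy
$$\E_y(\zeta_\pm-\varepsilon\zeta_\pm^2)\geq ay^2/\kappa.$$
\end{lemma}
\begin{proof}
Take $k\in(1,\kappa)$ and the corresponding function $\phi$ of Lemma \ref{bellman}, bounded by $K_0$. Let $l_\pm=2\ln(1\pm y)$ and $z_\pm=\phi(a_\pm)-\phi(a)$. Then $\E_yl_\pm=H(y)$. Also $\E_yl_\pm^2\leq CH(y)$, because the ratio of these two functions extends continuously to $[-1,1]$. By \eqref{mainineq} we have $\E_yz_\pm\geq-kH(y)$, so
$$\E_y\phi^2(a_\pm)-\phi^2(a)\geq\E_yz_\pm^2-2kK_0H(y).$$
Hence for $t>0$ the function $\omega=(\phi+t\phi^2)/\kappa$ satisfies
$$\kappa\,\E_y\zeta_\pm\geq ay^2+(\kappa-k-2tkK_0)H(y)+t\,\E_yz_\pm^2.$$
Fix $t$ so small that the coefficient of $H(y)$ is positive. Since $\E_y\zeta_\pm^2\leq C'(H(y)+\E_yz_\pm^2)$, any sufficiently small $\varepsilon$ works.
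\end{proof}

Now let $f\geq0$ and $0<\delta<1$. Let $\mathcal T$ consist of those $I\in\mathcal D$ for which $\av{f}_J\leq1$ for all dyadic $J\supseteq I$. We will estimate separately the two sums
$$\Sigma_1=\sum_{I\in\mathcal T,\ \av{f}_I\geq\delta}\av{f}_I^2y_I^2\chi_I,\qquad\Sigma_2=\sum_{\av{f}_I<\delta}\av{f}_I^2y_I^2\chi_I.$$

\begin{lemma}\label{middle}
For each $\kappa>1$ we have $\int\Sigma_1w\leq\kappa\beta^{-1}A\,(\ln\delta^{-2}+C_\kappa)\|f\|^2$.
\end{lemma}
\begin{proof}
The points $(\beta\av{w}_J/A,\av{\sigma}_J)$, $J=I,I_\pm$, form a step in $\mathcal R_\beta$. Let $a_I=\beta\av{w}_I\av{\sigma}_I/A$. With $\varepsilon,K,\omega$ as in Lemma \ref{room}, put $L=\ln\delta^{-2}+K+4\ln2$ and
$$t_I=2\ln(\av{f}_I/\delta)+\omega(a_I),\qquad W_I=\min\{t_I^+,L\},\qquad U_I=X_I(W_I+\varepsilon^{-1}),$$
where $\ln0=-\infty$. We claim that if $\av{f}_I\leq1$, then
\begin{equation}\label{drift}
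\frac{U_{I_+}+U_{I_-}}2-U_I\geq\kappa^{-1}X_Ia_Iy_I^2\,\chi_{\{\av{f}_I\geq\delta\}}.
\end{equation}
If $t_I<0$, then $\av{f}_I<\delta$ and $W_I=0$, so the claim follows from \eqref{X}. Suppose that $t=t_I\geq0$, so that $W_I=t$. Write $y=y_I$ and $\av{f}_{I_\pm}=\av{f}_I(1\pm y)r_\pm$. Then
$$\E_yr_\pm=1,\qquad X_{I_\pm}=X_I(1\pm y)r_\pm^2,\qquad t_{I_\pm}=t+\zeta_\pm+2\ln r_\pm.$$
Moreover $t+\zeta_\pm\leq L-2\ln2$, and hence $W_{I_\pm}\geq t+\zeta_\pm+2\ln\min\{r_\pm,2\}$. Let us check that for either sign (which we suppress),
\begin{equation}\label{pointwise}
r^2W\geq(2r-1)t+2(r-1)+\zeta-\varepsilon\zeta^2-\varepsilon^{-1}(r-1)^2.
\end{equation}
If $r<1/2$, the right-hand side is negative, because $\zeta-\varepsilon\zeta^2\leq1/(4\varepsilon)$. If $r\geq1/2$, we use $r^2W\geq(2r-1)W$, the above lower bound for $W$, and the elementary inequalities
$$(2r-1)\ln\min\{r,2\}\geq r-1,\qquad2(r-1)\zeta\geq-\varepsilon\zeta^2-\varepsilon^{-1}(r-1)^2.$$
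Applying $\E_y$ to \eqref{pointwise} and using Lemma \ref{room}, we get
$$\E_y\,r_\pm^2(W_{I_\pm}+\varepsilon^{-1})\geq t+\varepsilon^{-1}+a_Iy^2/\kappa.$$
Multiplied by $X_I$, this is \eqref{drift}.

Now multiply \eqref{drift} by $|I|$ and sum over $I\in\mathcal T$ with $|I|\geq2^{-n}$. The left-hand side telescopes and is at most $\sum|J|U_J$, the sum taken over a family of disjoint intervals. By \eqref{X}, this does not exceed $(L+\varepsilon^{-1})\|f\|^2$. Since $|I|X_Ia_I=\beta A^{-1}\av{f}_I^2w(I)$, it remains to let $n\to\infty$.
\end{proof}

By \eqref{X}, we have $\av{f}_I^2w(I)\leq A\int_If^2w$. Summing over maximal intervals yields the familiar estimate
\begin{equation}\label{maximal}
w\Big(\bigcup\{I:\av{f}_I\geq t\}\Big)\leq At^{-2}\|f\|^2.
\end{equation}

\begin{lemma}\label{small}
For each integer $m\geq2$ we have $\int\Sigma_2^mw\leq C_mA^{m+1}\delta^{2m-2}\|f\|^2$.
\end{lemma}
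\begin{proof}
For $j\geq1$, let $\mathcal A_j=\{I:2^{-j}\delta\leq\av{f}_I<2^{1-j}\delta\}$ and $\Theta_j=\sum_{I\in\mathcal A_j}y_I^2\chi_I$. Then $\Theta_j^m\leq m!\sum y_{I_1}^2\cdots y_{I_m}^2\chi_{I_m}$, the sum running over chains $I_1\supseteq\dots\supseteq I_m$ in $\mathcal A_j$. Applying Lemma \ref{para}(ii) $m$ times and then \eqref{maximal}, we get
$$\int\Theta_j^mw\leq m!\,A^mw\Big(\bigcup\mathcal A_j\Big)\leq m!\,A^{m+1}4^j\delta^{-2}\|f\|^2.$$
As $\Sigma_2\leq\sum_j4^{1-j}\delta^2\Theta_j$, the triangle inequality in $L^m(w)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the upper bound]
Since $\Pi f\leq\Pi|f|$, we may assume that $f\geq0$. Take $\delta^2=A^{-m/(m-1)}$. Outside the set in \eqref{maximal} with $t=1$, we have $(\Pi f)^2=\Sigma_1+\Sigma_2$. So, by Lemmas \ref{middle} and \ref{small},
\begin{align*}
w(\Pi f\geq1)&\leq A\|f\|^2+w(\Sigma_1\geq1-1/m)+w(\Sigma_2\geq1/m)\\
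&\leq\Big[\Big(\frac m{m-1}\Big)^2\frac\kappa\beta\,A\ln A+C_{\kappa,m}A\Big]\|f\|^2.
\end{align*}
By homogeneity, the expression in square brackets bounds $\mathcal N_\Pi(A)^2$. Letting $A\to\infty$, and then $m\to\infty$ and $\kappa\downarrow1$, we get $\limsup\mathcal N_\Pi(A)^2/(A\ln A)\leq1/\beta$.
\end{proof}

\section{Construction}

We first find a finite martingale for which the estimates of Section 2 are almost equalities. Then we describe a general iteration and apply it twice, on $[0,1)$ and on $\R^d$.

\subsection{A building block}
Fix $b\in(\beta,a_*)$. By \eqref{beta}, there is $y_0\in(0,1)$ with $D(b,y_0)<0$. Given small $\eta,\delta>0$ and an integer $n\geq2$, consider the dyadic martingale $(u_j,v_j)_{j=0}^n$ on $[0,1)$ which obeys the following rules, where $a_j=u_jv_j$.

\smallskip

(i) It starts at $(b,1)$ and first makes the boundary step with $y=y_0$.

(ii) If $j\geq1$ and $a_j\in[\eta,b-\eta]$, it makes the step with $y=\delta$ and $x=(1-a_j)\delta/(a_jq(a_j))$.

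(iii) If $j\geq1$ and $a_j\notin[\eta,b-\eta]$, it no longer moves.

\smallskip

If $\delta$ is small in terms of $\eta$, the process stays in $\mathcal R_b$. Put
$$G=\E\sum_{j=0}^{n-1}u_j(v_{j+1}-v_j)^2,\qquad h=\E\,v_n\ln(bv_n/u_n).$$

\begin{lemma}\label{block}
For each $\kappa>1$, the parameters $\eta,\delta,n$ can be chosen so that $h\leq\kappa G$.
\end{lemma}
\begin{proof}
Let $B$ and $\phi$ be given by \eqref{B} with $k=1$. The first step has negative defect. For the steps in (ii) the form \eqref{form} vanishes, so $\mathfrak d\leq C_\eta v\delta^3\leq\eta\,u(v\delta)^2$ if $\delta$ is small. Since $B(b,1)=0$, we get $\E B(u_n,v_n)\leq(1+\eta)G$. But $\E v_n\ln v_n\geq0$, and $\phi$ is nonnegative and decreasing, so
$$\phi(\eta)\,\E v_n\chi_{\{a_n<\eta\}}\leq(1+\eta)G.$$
The events $A_j=\{\eta\leq a_j\leq b-\eta\}$, $j\geq1$, decrease, and hence
$$G\geq\eta\delta^2\sum_{j=1}^{n-1}\E v_j\chi_{A_j}\geq(n-1)\eta\delta^2\,\E v_n\chi_{A_n}.$$
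By \eqref{qbounds}, we have $h-\E B(u_n,v_n)=\E v_n\int_{a_n}^b(a^{-1}-q(a))\,\mathrm da\leq2\E v_n(b-a_n)$. Therefore
$$h\leq(1+\eta)G+2\eta+2bG\Big(\frac{1+\eta}{\phi(\eta)}+\frac1{(n-1)\eta\delta^2}\Big).$$
Here $G\geq by_0^2$, and $\phi(\eta)\to\infty$ as $\eta\to0$, by \eqref{qbounds}. It suffices to choose $\eta$ small, then $\delta$ small, and then $n$ large.
\end{proof}

\subsection{The iteration}
A \emph{seed} is a finite family of pairs $(m_i,\lambda_i)$ of positive numbers, with not all $\lambda_i$ equal to $1$, such that
$$\sum m_i\lambda_i=\sum m_i/\lambda_i=1.$$
Since $\lambda+1/\lambda>2$ for $\lambda\neq1$, we have $\sum m_i<1$. The \emph{entropy} of the seed is $h=2\sum m_i\lambda_i\ln\lambda_i$, which is positive by Jensen's inequality. Fix a seed and let $T$ be a large integer; all limits below are taken as $T\to\infty$. Put
\begin{gather*}
\varepsilon=\frac1{T\ln T},\qquad\varepsilon'=\frac1{\ln^2T},\qquad\theta=\sqrt{(1-\varepsilon)(1-\varepsilon')},\qquad\rho=\sqrt{\frac{1-\varepsilon'}{1-\varepsilon}}\leq1,\\
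\gamma=1-\theta\sum m_i,\qquad\mu=\varepsilon\varepsilon'/\gamma^2.
\end{gather*}
Note that
\begin{equation}\label{mu}
\mu^{-1}\sim\Big(1-\sum m_i\Big)^2\,T\ln^3T.
\end{equation}

\emph{Step 1.} Choose disjoint subsets $K_i$ of $Q_0=[0,1)^d$ with $|K_i|=\theta m_i$, each partitioned into at most countably many cubes. The cubes in $K_i$ are the \emph{children of type $i$} of $Q_0$. The children of any other cube are defined by translation and dilation. Let $\mathcal G_0=\{Q_0\}$ and, for $j<T$, let $\mathcal G_{j+1}$ consist of the children of the cubes in $\mathcal G_j$. Set $\Lambda_{Q_0}=1$, and $\Lambda_{Q'}=\rho\lambda_i\Lambda_Q$ if $Q'$ is a child of $Q$ of type $i$. The part of $Q$ not covered by its children is the \emph{gap} of $Q$. It has measure $\gamma|Q|$.

\smallskip

\emph{Step 2.} On the gap of $Q\in\mathcal G_j$, $j<T$, put
$$w=\varepsilon/(\gamma\Lambda_Q),\qquad\sigma=\varepsilon'\Lambda_Q/\gamma.$$
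Cut each $Q\in\mathcal G_T$ into two halves, and on these put
$$w=(1\pm\sqrt{1-\mu})/\Lambda_Q,\qquad\sigma=(1\mp\sqrt{1-\mu})\Lambda_Q.$$
Thus $\sigma=\mu w^{-1}$. (The constant factor does not affect the numbers $y_I$ of Section 3.) Since $\theta/\rho=1-\varepsilon$ and $\theta\rho=1-\varepsilon'$, backward induction gives
\begin{equation}\label{averages}
\av{w}_Q=\Lambda_Q^{-1},\qquad\av{\sigma}_Q=\Lambda_Q\qquad\mbox{for }Q\in\mathcal G:=\mathcal G_0\cup\dots\cup\mathcal G_T.
\end{equation}
In particular, the union of $\mathcal G_j$ has $w$-measure $(1-\varepsilon)^j$.

\smallskip

\emph{Step 3.} The test function is
$$f=F\sigma,\qquad\mbox{where }F=\Big(\sum_{Q\in\mathcal G}\Lambda_Q^{-2}\chi_Q\Big)^{1/2}.$$
Both $w$ and $f$ take finitely many values. By \eqref{averages},
\begin{equation}\label{norm}
\|f\|_{L^2(w)}^2=\mu\int F^2\sigma=\mu\sum_{Q\in\mathcal G}w(Q)\leq\mu(T+1).
\end{equation}

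The square functions will be large on $\Omega=\bigcup\mathcal G_T$, a set with $w(\Omega)=(1-\varepsilon)^T\to1$. We equip it with the probability measure $\Q=w\,\mathrm dx/w(\Omega)$. A point of $\Omega$ determines cubes $Q_0\supset Q_1\supset\dots\supset Q_T$, $Q_j\in\mathcal G_j$, and the types $i_1,\dots,i_T$ of $Q_1,\dots,Q_T$. By \eqref{averages}, these types are independent under $\Q$, with $\Q(i_j=i)=m_i/\lambda_i$. The variables $Z_j=\Lambda_{Q_j}^2\sum_{k\leq j}\Lambda_{Q_k}^{-2}$ satisfy
\begin{equation}\label{rec}
Z_0=1,\qquad Z_j=1+\rho^2\lambda_{i_j}^2Z_{j-1},
\end{equation}
and we have
\begin{equation}\label{F}
F\geq Z_j^{1/2}/\Lambda_{Q_j}\quad\mbox{on }Q_j,\mbox{ with equality on the gap of }Q_j\qquad(j<T).
\end{equation}
The logarithm comes from the following fact, which is proved at the end of the paper.

\begin{lemma}\label{prob}
Let $\Gamma_i$ be fixed positive numbers and $\bar\Gamma=\sum\Gamma_im_i/\lambda_i$. If $c<\bar\Gamma/h$, then
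$$\Q\Big(\sum_{j=0}^{T-1}Z_j\Gamma_{i_{j+1}}\geq c\,T\ln T\Big)\to1.$$
\end{lemma}

\subsection{The dyadic example}
Fix $\kappa>1$ and take the martingale of Lemma \ref{block}. For a dyadic interval $I$ with $|I|\geq2^{-n}$, write $u_I=\av{u_n}_I$ and $v_I=\av{v_n}_I$. The types are the intervals $I\in\mathcal D_n$, and
$$m_I=|I|(u_Iv_I/b)^{1/2},\qquad\lambda_I=(bv_I/u_I)^{1/2}.$$
Then $m_I\lambda_I=|I|v_I$ and $m_I/\lambda_I=|I|u_I/b$, and some $\lambda_I$ equal $1+y_0$. So this is a seed, and its entropy is the number $h$ of Lemma \ref{block}. Let $K_I$ be the half-open initial segment of $I$ of length $\theta m_I$, partitioned into its maximal dyadic subintervals. Let $w,\sigma,f$ be the result of the iteration, with $d=1$.

\begin{lemma}\label{char}
We have $\mu[w]_{A_2^d}\to1$.
\end{lemma}
\begin{proof}
For $Q\in\mathcal G\setminus\mathcal G_T$ and $I\in\mathcal D$, let $I^Q$ be the image of $I$ under the increasing affine map of $[0,1)$ onto $Q$. If $I\in\mathcal D_n$, then \eqref{averages} gives
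\begin{equation}\label{copy}
\Lambda_Q\av{w}_{I^Q}=u_I/b+O(\varepsilon),\qquad\Lambda_Q^{-1}\av{\sigma}_{I^Q}=v_I+O(\varepsilon'),
\end{equation}
uniformly in $Q$. By averaging, this holds whenever $|I|\geq2^{-n}$.

Now take $J\in\mathcal D$ and let $Q$ be the smallest member of $\mathcal G$ containing $J$. If $Q\in\mathcal G_T$, then $\av{w}_J\av{\sigma}_J$ equals $1$ or $\mu$. If $Q\notin\mathcal G_T$ and $|J|\geq2^{-n}|Q|$, this product is at most $1+O(\varepsilon')$, by \eqref{copy}. In the remaining case $J\subset I^Q$ for some $I\in\mathcal D_n$, and $J$ consists of a part of the gap of $Q$ and some children of type $I$. For large $T$ this gives $\av{\sigma}_J\leq\rho\lambda_I\Lambda_Q$ and $\av{w}_J\leq(\rho\lambda_I\Lambda_Q)^{-1}$, so the product is at most $1$. Finally, it equals $1$ for $J=[0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the lower bound]
Let $\Gamma_I\geq y_0^2$ be the value of $\sum_{j<n}(v_{j+1}-v_j)^2$ on $I\in\mathcal D_n$. Since $(v_{j+1}-v_j)^2$ is constant on the intervals of $\mathcal D_j$, we have $\bar\Gamma=G/b$.

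Fix $x\in\Omega$ and $j<T$, and consider the $n$ dyadic intervals $J$ with $x\in J\subseteq Q_j$ and $|J|>2^{-n}|Q_j|$. By \eqref{F}, each of them satisfies
$$\av{f}_J^2y_J^2\geq Z_j(\Delta_J\sigma/\Lambda_{Q_j})^2.$$
By \eqref{copy}, the right-hand sides add up to $Z_j(\Gamma_{i_{j+1}}+O(\varepsilon'))$. Different indices $j$ involve different intervals, and therefore
$$(\Pi f)^2\geq(1-O(\varepsilon'))\sum_{j<T}Z_j\Gamma_{i_{j+1}}\qquad\mbox{on }\Omega.$$
Lemmas \ref{block} and \ref{prob}, together with \eqref{norm}, now give
$$\frac{\|\Pi f\|_{L^{2,\infty}(w)}^2}{\|f\|_{L^2(w)}^2}\geq\Big(\frac1{\kappa b}-o(1)\Big)\frac{\ln T}\mu.$$
By Lemma \ref{char} and \eqref{mu}, the characteristic $A_T$ of $w$ satisfies $A_T\sim\mu^{-1}$, $\ln A_T\sim\ln T$ and $A_{T+1}\sim A_T$. As $\mathcal N_\Pi$ is nondecreasing, we conclude that $\liminf\mathcal N_\Pi(A)^2/(A\ln A)\geq1/(\kappa b)$. It remains to let $\kappa\downarrow1$ and $b\downarrow\beta$, and to apply Lemma \ref{para}(i).
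\end{proof}

\subsection{The Euclidean example}
We may assume that $\nu\leq1$ and $\psi(\mathbf e)=2$ for some vector $\mathbf e\neq0$. Put $t_0=1/(2|\mathbf e|)$. We use the seed
$$\lambda_1=\lambda^{-1},\qquad\lambda_2=\lambda,\qquad m_1=m_2=m=(\lambda+\lambda^{-1})^{-1},$$
where $\lambda\geq4$ is a large number, depending only on $d$ and $\psi$, which will be fixed below. Let $K_1$ and $K_2$ be cubes of side $\ell=(\theta m)^{1/d}\leq\lambda^{-1/d}$, whose centers are shifted from the center of $Q_0$ by $t_0\mathbf e/2$ and $-t_0\mathbf e/2$, respectively. These are the only two children. For large $\lambda$, they are at distance at least $1/8$ from each other and from the boundary of $Q_0$. We run the iteration, and outside $Q_0$ we put $w=\varepsilon/\gamma$, $\sigma=\varepsilon'/\gamma$ and $f=0$. Observe that $\gamma\geq1/2$.

\begin{lemma}\label{char2}
We have $[w]_{A_2}\leq C/\mu$, with $C$ independent of $T$.
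\end{lemma}
\begin{proof}
Let $J\subseteq Q_0$ be a cube, and let $Q$ be the smallest member of $\mathcal G$ containing it. If $J$ meets no grandchild of $Q$ belonging to $\mathcal G$, then $w\leq C/\Lambda_Q$ and $\sigma\leq C\Lambda_Q$ pointwise on $J$. Otherwise $J$ meets a grandchild and also the complement of its parent, so $|J|\geq|Q|/C$. Then $\av{w}_J\leq C/\Lambda_Q$ and $\av{\sigma}_J\leq C\Lambda_Q$, by \eqref{averages}. If $J\not\subseteq Q_0$, then either $J$ misses $K_1\cup K_2$ and $w$ is constant on $J$, or $|J|\geq1/C$ and both averages are bounded. In all cases $\av{w}_J\av{\sigma}_J$ is bounded by a constant.
\end{proof}

\begin{lemma}\label{pointlower}
One can choose $\lambda$ and $c>0$, depending only on $d$ and $\psi$, so that for large $T$,
$$\min\{g_\psi f,S_\psi f\}^2\geq c\sum_{j<T}Z_j\qquad\mbox{on }\Omega\cap\{i_T=1\}.$$
\end{lemma}
\begin{proof}
In this proof the constants $C,c_0,\varrho$ do not depend on $\lambda$ or $T$. Fix $x\in\Omega$ with $i_T=1$ and write $z_j=Z_j^{1/2}\geq1$. On $Q_j$ we have $F\leq z_j/\Lambda_{Q_j}+\sum\Lambda_Q^{-1}\chi_Q$, the sum taken over $Q\in\mathcal G$ strictly contained in $Q_j$. As $2m\leq1/2$, the measures of these cubes add up to at most $|Q_j|$. Hence, by \eqref{averages},
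\begin{equation}\label{mass}
\int_{Q_j}f\leq2z_j\ell^{jd},\qquad j=0,1,\dots,T.
\end{equation}

Let $\mathcal J=\{0\leq j<T:i_{j+1}=1\}$ and $j\in\mathcal J$. For a small $\varrho\in(0,1)$ with $32\varrho t_0\leq1$, consider $t$ and $x'$ such that
\begin{equation}\label{region}
t_0\ell^j\leq t\leq(1+\varrho)t_0\ell^j,\qquad|x'-x|\leq\varrho t.
\end{equation}
In particular, $|x'-x|\leq\ell^j/16$. We split the integral defining $\psi_t*f(x')$ into several parts, assuming that $T$ is so large that $\varepsilon'\leq\min\{\ell^\nu,1/4\}$.

Let $Q'$ be the child of $Q_j$ of type $2$. For $x''\in Q'$, the point $(x'-x'')/t$ lies within $C(\varrho+\ell)$ of $\mathbf e$. So $\psi\geq1$ at this point, provided $\varrho$ and $\ell$ are small. By \eqref{F} and \eqref{averages}, we have $\int_{Q'}f\geq(1-\varepsilon')m\lambda z_j\ell^{jd}\geq z_j\ell^{jd}/2$. Thus $Q'$ contributes at least $c_0z_j$, where $c_0>0$.

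The remaining parts are estimated in absolute value. Since $z_{j+1}\leq2z_j$, the cube $Q_{j+1}$ contributes at most $C\ell^dz_j$, by \eqref{mass}. On the gap of $Q_k$ we have $f=\varepsilon'z_k/\gamma$, so the gap of $Q_j$ contributes at most $C\varepsilon'z_j$. For $k<j$ we use the bound $|\psi_t(\cdot)|\leq Ct^\nu|\cdot|^{-d-\nu}$. The sibling of $Q_{k+1}$ is at distance at least $\ell^k/16$ from $x'$, and by \eqref{mass} it contributes at most $C\ell^{(j-k)\nu}z_k$. Since $x\in Q_{k+2}$, the gap of $Q_k$ is at distance at least $\ell^{k+1}/16$ from $x'$, and it contributes at most $C\varepsilon'\ell^{(j-k-1)\nu}z_k$. Altogether,
$$\psi_t*f(x')\geq c_0z_j-R_j,\qquad R_j=C\ell^\nu z_j+C\sum_{k<j}\ell^{(j-k)\nu}z_k.$$

By Young's convolution inequality, we can fix $\lambda$ so large that $\sum_{j<T}R_j^2\leq(c_0/4)^2\sum_{j<T}Z_j$. If $j<T$ and $j\notin\mathcal J$, then $Z_{j+1}\geq4Z_j$ by \eqref{rec}, and $j+1<T$ because $i_T=1$. Hence $\sum_{j\in\mathcal J}Z_j\geq\frac34\sum_{j<T}Z_j$, and the triangle inequality gives
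$$\sum_{j\in\mathcal J}\big((c_0z_j-R_j)^+\big)^2\geq\frac{c_0^2}4\sum_{j<T}Z_j.$$
The ranges of $t$ in \eqref{region} are disjoint for different $j$. Integrating over these regions, with $x'=x$ in the case of $g_\psi$, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
We have $\Q(i_T=1)=m\lambda>1/2$. By Lemma \ref{pointlower} and Lemma \ref{prob} with $\Gamma_1=\Gamma_2=1$, for large $T$ the estimate $\min\{g_\psi f,S_\psi f\}^2\geq c'T\ln T$ holds on a set of $w$-measure at least $1/4$. By \eqref{norm},
$$\big\|\min\{g_\psi f,S_\psi f\}\big\|_{L^{2,\infty}(w)}^2\geq c''\mu^{-1}\ln T\,\|f\|_{L^2(w)}^2.$$
Given a large $A$, take the largest $T$ for which the bound $C/\mu$ of Lemma \ref{char2} does not exceed $A$. By \eqref{mu}, the quantity $\mu^{-1}\ln T$ is then comparable to $A\ln A$.
\end{proof}

\subsection{The probabilistic estimate}
Only Lemma \ref{prob} is left. Expectations now refer to $\Q$, and $\E_j$ denotes conditioning on $i_1,\dots,i_j$.

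\begin{proof}[Proof of Lemma \ref{prob}]
The variable $\xi=\lambda_{i_1}^2$ is not constant, and it satisfies $\E\xi=1$ and $\E\xi\ln\xi=h$. Choose $s\in(0,1)$ such that $c<\bar\Gamma/((2-s)h)$. Then $\E\xi^s<1$, and \eqref{rec} gives $\E Z_j^s\leq1+\E\xi^s\,\E Z_{j-1}^s$. Hence
\begin{equation}\label{moment}
\E Z_j^s\leq(1-\E\xi^s)^{-1}\qquad\mbox{for all }j\mbox{ and }T.
\end{equation}

Let $M=T^{1/(2-s)}\leq T$ and $\Psi(z)=z\ln(1+M/z)$. This function is nonnegative and concave, and
\begin{equation}\label{Psi}
\Psi(z)^2\leq\min\{M^2,Mz\}\leq Tz^s,\qquad\Psi'(z)\geq\ln M-\ln z-1.
\end{equation}
Jensen's inequality, applied to the convex function $t\mapsto\ln(1+Me^{-t}/z)$ and the probability measure $\xi\,\mathrm d\Q$, yields
$$\E\Psi(\xi z)\geq z\ln(1+Me^{-h}/z)\geq\Psi(z)-hz.$$
By concavity, $\Psi(\rho^2\xi z)\geq\rho^2\Psi(\xi z)$. So for $z\geq1$ we have
$$\E\Psi(\rho^2\xi z)\geq\Psi(z)-h_Tz,\qquad\mbox{where }h_T=h+\varepsilon'\ln(1+M)\to h.$$
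Since $0\leq\Psi\leq M$, it follows from \eqref{rec} that
$$Y_j:=\min\{h_TZ_j,M\}\geq\Psi(Z_j)-\E_j\Psi(Z_{j+1}-1).$$

Consider the two sums of martingale differences
$$V=\sum_{j<T}\big(\Psi(Z_{j+1}-1)-\E_j\Psi(Z_{j+1}-1)\big),\qquad V'=\sum_{j<T}Y_j(\Gamma_{i_{j+1}}-\bar\Gamma).$$
By \eqref{moment}, \eqref{Psi} and the bound $Y_j^2\leq T(h_TZ_j)^s$, both have second moment $O(T^2)$. Furthermore,
\begin{align*}
\sum_{j<T}Y_j&\geq V-\Psi(Z_T)+\sum_{j=1}^T\big(\Psi(Z_j)-\Psi(Z_j-1)\big)\\
&\geq T\ln M+V-2T-\sum_{j=1}^T\ln Z_j,
\end{align*}
by concavity and \eqref{Psi}. The last sum is nonnegative and has expectation $O(T)$, by \eqref{moment}. Consequently,
$$h_T\sum_{j<T}Z_j\Gamma_{i_{j+1}}\geq\bar\Gamma\sum_{j<T}Y_j+V'\geq\frac{\bar\Gamma}{2-s}\,T\ln T-R,$$
where $\E|R|=O(T)$. Thus $R/(T\ln T)\to0$ in probability, and the lemma follows from the choice of $s$.
\end{proof}

\section*{Artificial Intelligence Statement}
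The results and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{DS} C. Domingo-Salazar, M. T. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{G} C. M. Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. \textbf{1} (1991), 126--166.

\bibitem{HTV} S. Hukovic, S. Treil and A. Volberg, \emph{The Bellman functions and sharp weighted inequalities for square functions}, Oper. Theory Adv. Appl. \textbf{113} (2000), 97--113.

\bibitem{H0} T. Hyt\"onen et al., \emph{Weak and strong type estimates for maximal truncations of Calder\'on--Zygmund operators on $A_p$ weighted spaces}, J. Anal. Math. \textbf{118} (2012), 177--220.

\bibitem{IMV} P. Ivanisvili, P. Mozolyako and A. Volberg, \emph{Strong weighted and restricted weak weighted estimates of the square function}, arXiv:1804.06869.

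\bibitem{K} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. \textbf{131} (1973), 207--248.

\bibitem{LS} M. T. Lacey and J. Scurry, \emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.

\bibitem{M} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{O} A. Os\k{e}kowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem{SV} L. Slavin and V. Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4135--4169.

\bibitem{W} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

\end{thebibliography}

\end{document}
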